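\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{thm}{Theorem}[section]

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\kbar}{\bar k}
\newcommand{\calO}{\mathcal O}
\newcommand{\calK}{\mathcal K}
\newcommand{\calG}{\mathcal G}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\defi}{\textsf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
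\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Torsion on abelian varieties with quaternionic multiplication in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over $\Q$ of dimension $g$ whose geometric endomorphism algebra is a quaternion division algebra over a totally real field $F$ of degree $g/2$, and suppose that $F$ acts over $\Q$. We prove an analogue of Mazur's theorem valid in every dimension: if $A$ has a rational point of odd prime order $\ell$, then $\ell\equiv 3\pmod 4$ and $F$ contains $\Q(\zeta_\ell)^+$. In particular $\ell-1$ divides $g$. Over number fields of odd degree, and more generally over fields with a unit of norm $-1$, we bound the exponent of the torsion subgroup linearly in the degree and polynomially in $g$. We also relate large torsion primes over other number fields $k$ to the tame kernel $K_2(\calO_k)$.
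\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Mazur \cite{Mazur} determined the primes that occur as orders of rational points on elliptic curves over $\Q$, and Merel \cite{Merel} bounded them over number fields of any given degree. For general abelian varieties of dimension $g\geq 2$ no such bound is known.

The situation is better for abelian varieties with quaternionic multiplication. They have potentially good reduction everywhere, so counting points over finite fields bounds their torsion in terms of $g$ and the degree $d$ of the base field \cite{CX}. This bound is exponential in $gd$, and it says little about which primes really occur. For abelian surfaces over $\Q$ with potential multiplication by a maximal quaternion order, Laga, Schembri, Shnidman and Voight \cite{LSSV} showed that the only torsion primes are $2$ and $3$. Their proof uses point counts over $\F_2$ and $\F_4$, which lose their force as the dimension or the degree grows. In this paper we find the law behind the list $\{2,3\}$ and prove it in all dimensions.

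\subsection{Results}

We call an abelian variety $A$ over a number field $k$ a \defi{PQM variety} if $B=\End^0(A_{\kbar})$ is a totally indefinite quaternion division algebra over a totally real field $F$, and $\dim A=2[F:\Q]$. Such a variety is geometrically simple. No condition is imposed on the order $\End(A_{\kbar})\subset B$. We say that $A$ has \defi{rational center} if $F\subset\End^0(A)$. This is automatic when $F$ has no nontrivial automorphisms, and in particular for surfaces.

\begin{thm}\label{thm:primes}
Let $A$ be a PQM variety of dimension $g$ over $\Q$ with rational center $F$. If $A$ has a rational point of prime order $\ell$, then $\ell-1$ divides $g$. More precisely, if $\ell$ is odd, then:
\begin{enumerate}
\item[(a)] $\ell\equiv 3\pmod 4$;
\item[(b)] $F$ contains $\Q(\zeta_\ell)^+$;
\item[(c)] the field of definition of $\End(A_{\Qbar})$ contains $\Q(\sqrt{-\ell})$, and no other odd prime divides $\#A(\Q)_{\tors}$.
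\end{enumerate}
\end{thm}

Thus points of order $5$, $13$ or $17$ occur in no dimension. The only possible primes are $2$ and $3$ whenever $g$ is a power of $2$, and whenever $\Q$ is the only abelian subfield of $F$. The case $g=2$ contains \cite[Theorem 1.1]{LSSV}. It matters that $B$ is a division algebra: the surface $J_1(13)$ has geometric endomorphism algebra $\Mat_2(\Q)$, potentially good reduction everywhere, and a rational point of order $19$.

To state bounds for the whole torsion subgroup, put
\[
c(g)=\max\{m\geq 1 : \varphi(m)\leq 2g\},
\]
where $\varphi$ is Euler's function. Then $c(2)=12$, $c(g)\geq 2g$, and $c(g)=O(g\log\log g)$ as $g\to\infty$.

\begin{thm}\label{thm:exponent}
Let $A$ be a PQM variety of dimension $g$ over $\Q$ with rational center.
\begin{enumerate}
\item[(a)] The exponent of $A(\Q)_{\tors}$ is at most $48\,c(g)$.
\item[(b)] If $A$ is of $\GL_2$-type, then $A(\Q)_{\tors}$ is an $\ell$-group for some prime $\ell$. It is killed by $\ell$ unless the conductor of $A$ is a power of $\ell$.
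\end{enumerate}
\end{thm}

We next let the base field vary. Write $e_\ell(k)$ for the largest ramification index of a prime of $k$ above $\ell$. The following theorem applies to every number field of odd degree, since there $-1$ has norm $-1$.

\begin{thm}\label{thm:degree}
Let $k$ be a number field of degree $d$ which has a unit of norm $-1$. Let $A$ be a PQM variety of dimension $g$ over $k$ with rational center.
\begin{enumerate}
\item[(a)] The group $2\cdot A(k)_{\tors}$ is a $p$-group for some prime $p$. If $d$ is odd, then we may take $p\not\equiv 1\pmod 4$.
\item[(b)] The exponent of $A(k)_{\tors}$ is at most $48\,d\,c(g)^2$.
\item[(c)] Every prime $\ell$ dividing $\#A(k)_{\tors}$ satisfies $\ell\leq e_\ell(k)\,c(g)+1$.
\end{enumerate}
\end{thm}

At primes unramified in $k$, the bound in (c) does not depend on $k$ at all. When $g\equiv 2\pmod 4$ the hypothesis on the center can be removed, at the cost of a factor $g/2$ in (b); see Corollary \ref{cor:nocenter}.

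Over other number fields, the large torsion primes are confined to a finite set that is independent of the dimension. Recall that the tame kernel $K_2(\calO_k)$ is a finite group.

\begin{thm}\label{thm:K2}
Let $A$ be a PQM variety of dimension $g$ over a number field $k$, with rational center. Suppose either that $k$ has a real place or that all endomorphisms of $A$ are defined over $k$. If $A(k)$ has a point of prime order $\ell>e_\ell(k)\,c(g)+1$, then $A$ has good reduction everywhere and $\ell$ divides $\#K_2(\calO_k)$.
\end{thm}

So for fixed $k$ these torsion primes are $O_k(g\log\log g)$. When $k$ is totally real, the odd part of $\#K_2(\calO_k)$ can be read off from $\zeta_k(-1)$, by a theorem of Wiles \cite{Wiles}.

One step in the proof of Theorem \ref{thm:primes} does not need quaternions. It extends to all dimensions Frey's theorem \cite{Frey} that an elliptic curve over $\Q$ with integral $j$-invariant has no rational point of prime order $\ell\geq 5$.

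\begin{thm}\label{thm:GL2}
Let $k$ be $\Q$ or an imaginary quadratic field, with class number $h_k$. Let $A/k$ be an abelian variety with potentially good reduction everywhere. Suppose either that $\End^0(A)$ is a totally real field of degree $\dim A$, or that $A$ is a PQM variety with all endomorphisms defined over $k$. If $A(k)$ has a point of prime order $\ell\nmid 6h_k$, then the center of $\End^0(A)$ contains $\Q(\zeta_\ell)^+$.
\end{thm}

In particular $\ell\leq 2\dim A+1$, and equality can occur (Remark \ref{rem:sharp}). For a fake elliptic curve over an imaginary quadratic field, the theorem says that every torsion prime $\ell\geq 5$ divides the class number.

\subsection{Methods}

A polarization singles out a Galois-stable CM subfield of $B$. If $k$ has a real place, this subfield is defined over a quadratic extension $K/k$, and we show that $K$ is totally imaginary. If $k$ has a unit of norm $-1$, Artin reciprocity then forces $K/k$ to ramify at a finite place. At that place some element of inertia acts on the reduction of $A$ as $-1$. Twice any rational torsion point therefore lies in a formal group, and this gives Theorem \ref{thm:degree}(a) and (b).

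For the finer results we distinguish two cases. If $A$ is not of $\GL_2$-type, we write down an element of the $\ell$-adic group ring of $\Gal_k$ that annihilates the Tate module. Its augmentation kills the rational $\ell$-power torsion. The argument takes place in $B\otimes\Q_\ell$, which is why the order $\End(A_{\kbar})$ plays no role.

If $A$ is of $\GL_2$-type, a point of order $\ell$ and Ribet's lemma produce two nonsplit extensions between the trivial and the cyclotomic character. One of them is a Kummer class. Over $\Q$ it has nonzero valuation at some prime, and this forces an element of order $\ell$ in the finite monodromy group at that prime. When the prime is $\ell$ itself, we use Fontaine's ramification bound to see this. The trace of that element generates $\Q(\zeta_\ell)^+$. The other extension gives, by duality, a nonzero element of $K_2(\calO_k)/\ell$. No machine computation is used.

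\subsection{Previous work}

Several ideas come from \cite{LSSV}, where they are developed for surfaces: the quadratic subfield attached to a polarization, the reduction to $\GL_2$-type, and the use of totally additive reduction at primes ramified in the endomorphism field. The structure of that field was studied by Dieulefait and Rotger \cite{DR} for surfaces and by Rotger \cite{Rotger} for modular abelian varieties. Proposition \ref{prop:real} is a variant of their results and of Shimura's theorem on real points \cite{Shimura}. The local estimates of \S\ref{sec:local} follow Frey \cite{Frey}, Lorenzini \cite{Lorenzini}, and Clark and Xarles \cite{CX}. Proposition \ref{prop:K2} adapts Mazur's use of Herbrand's theorem \cite[III.5]{Mazur}.

For varieties with complex multiplication, strong bounds are due to Silverberg \cite{Silverberg}. The absence of torsion primes $\ell\equiv1\pmod 4$ in odd degree is known for CM elliptic curves \cite{Aoki,BCS}. For recent work on the general torsion conjecture see \cite{LY,GG}, and for varieties of $\GL_2$-type see \cite{AC}.

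\subsection{Future directions}

Theorem \ref{thm:primes} gives necessary conditions only. The primes $2$ and $3$ occur for $g=2$ \cite{LSSV}, but we know no example with $\ell\geq 7$. The first possibility is $\ell=7$, $g=6$ and $F=\Q(\zeta_7)^+$. Over fields without a unit of norm $-1$, our methods give no polynomial bound in the degree, because of the varieties with good reduction everywhere. For the same reason we cannot remove the hypothesis on the center when $4\mid g$. The torsion conjecture for abelian surfaces with real multiplication, or with no extra endomorphisms, is not addressed here.

\subsection{Organization}

Sections \ref{sec:galois} and \ref{sec:local} contain the global and local preliminaries. In \S\ref{sec:ramified} we prove Theorem \ref{thm:degree}(a) and (b). Section \ref{sec:reduction} treats varieties that are not of $\GL_2$-type. In \S\ref{sec:GL2} we prove Theorems \ref{thm:K2} and \ref{thm:GL2} and deduce Theorem \ref{thm:degree}(c). The results over $\Q$ are assembled in \S\ref{sec:Q}.

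\subsection{Notation}

Throughout, $A$ is an abelian variety of dimension $g$ over a number field $k$. We write:
\begin{itemize}
\item $\Gal_k$ for the absolute Galois group of $k$, acting on the left, and $\chi$ for the $\ell$-adic cyclotomic character;
\item $\End(A)$ for the ring of endomorphisms defined over $k$, and $\End^0(A)=\End(A)\otimes\Q$;
\item $T_\ell$ for the Tate module of $A$, and $V_\ell=T_\ell\otimes\Q_\ell$;
\item $R_\ell=R\otimes\Q_\ell$ for a $\Q$-algebra $R$, and $b\mapsto\bar b$ for the canonical involution of $B$;
\item $e_v$ for the absolute ramification index of a finite place $v$;
\item $\zeta_m$ for a primitive $m$th root of unity, and $\Q(\zeta_m)^+=\Q(\zeta_m+\zeta_m^{-1})$.
\end{itemize}
We regard $\End^0(A_{\kbar})_\ell$ as a subalgebra of $\End(V_\ell)$. Then $\sigma\in\Gal_k$ acts on it by $b\mapsto\sigma b\sigma^{-1}$.

\section{Galois actions on Tate modules and endomorphisms}\label{sec:galois}

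\subsection{Abelian varieties of real \texorpdfstring{$\GL_2$}{GL2}-type}

We say that $A/k$ is of \defi{real $\GL_2$-type} if $\End^0(A)$ contains a totally real field $E$ of degree $g$ which is its own centralizer and is fixed pointwise by the Rosati involution of some polarization of $A$. The last two conditions are automatic if $\End^0(A)=E$.

In this case $V_\ell$ is free of rank $2$ over $E_\ell$, and the Weil pairing shows that $\Gal_k$ acts on it with determinant $\chi$ \cite[Theorem 2.1.1 and Lemma 4.5.1]{RibetRM}. By the Cayley--Hamilton theorem, for $\sigma\in\Gal_k$ the operator
\begin{equation}\label{eq:trace}
t_\sigma=\sigma+\chi(\sigma)\sigma^{-1}\in\End(V_\ell)
\end{equation}
lies in $E_\ell$, and it equals the $E_\ell$-linear trace of $\sigma$. We have $V_\ell\otimes\Qbar_\ell=\bigoplus_\tau\rho_\tau$, where $\tau$ runs over the embeddings $E\to\Qbar_\ell$ and each $\rho_\tau$ has dimension $2$. By Faltings \cite{Faltings}, $V_\ell$ is semisimple and its $E$-linear Galois endomorphisms are given by $E_\ell$. Hence each $\rho_\tau$ is irreducible.

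\begin{lemma}\label{lem:ribet}
Let $A/k$ be of real $\GL_2$-type, and suppose that $A(k)$ has a point of prime order $\ell$. Then there are a finite field $\F$ of characteristic $\ell$ and nonsplit extensions of $\F[\Gal_k]$-modules
\[
0\to\F(1)\to W\to\F\to0,\qquad 0\to\F\to W'\to\F(1)\to 0,
\]
such that the Galois modules $W$ and $W'$ are subquotients of $A^a[\ell^b]$ for some $a,b\geq1$.
\end{lemma}

\begin{proof}
Realize all the $\rho_\tau$ over a finite extension $\Lambda/\Q_\ell$, with residue field $\F$. The trivial character is a constituent of $A[\ell]$. By the Brauer--Nesbitt theorem it is a constituent of the reduction of some $\rho_\tau$. The other constituent is $\F(1)$, because $\det\rho_\tau=\chi$.

Ribet's lemma \cite[Proposition 2.1]{RibetHerbrand} says that an irreducible two-dimensional representation with reducible reduction has, for either ordering of the two constituents, a stable lattice whose reduction is a nonsplit extension in that order. This gives $W$ and $W'$. The two lattices lie in $V_\ell\otimes\Lambda\simeq V_\ell^{a}$, where $a=[\Lambda:\Q_\ell]$. After scaling they lie in $T_\ell^a$, which gives the last assertion.
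\end{proof}

\subsection{The endomorphism field of a PQM variety}\label{subsec:endo}

For the rest of this section, $A/k$ is a PQM variety with rational center. Let $L/k$ be its \defi{endomorphism field}, the finite Galois extension cut out by the action of $\Gal_k$ on $B$. Put $G=\Gal(L/k)$. By the Skolem--Noether theorem we may view $G$ as a subgroup of $B^\times/F^\times$, where the class $[x]$ acts by $b\mapsto xbx^{-1}$.

Fix a polarization of $A$ over $k$. Its Rosati involution has the form $b\mapsto\mu^{-1}\bar b\mu$, where $\mu^2\in F$ is totally negative \cite[\S21]{Mumford}. The element $\mu$ is unique up to $F^\times$. The involution commutes with $\Gal_k$, so every element of $G$ sends $\mu$ to $\pm\mu$. Let $M=F(\mu)$, a CM field of degree $g$, and set
\[
G^+=G\cap(M^\times/F^\times),\qquad r=\#G^+,\qquad K=L^{G^+}.
\]
The group $G^+$ is the stabilizer of $\mu$, so $[K:k]\leq2$. We call the elements of $G\setminus G^+$ \defi{reflections}.

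\begin{lemma}\label{lem:dihedral}
\begin{enumerate}
\item[(a)] The group $G^+$ is cyclic, $F$ contains $\Q(\zeta_r)^+$, and $\varphi(r)\leq g$.
\item[(b)] A reflection $s=[j]$ has order $2$. Over its fixed field $k_s=L^{\langle s\rangle}$, the variety $A$ is of real $\GL_2$-type with $E=F(j)$.
\item[(c)] If $[j]$ and $[j']$ are reflections whose product has order $q$, then $jj'=\zeta j'j$ for a primitive $q$th root of unity $\zeta\in M$.
\item[(d)] Over $L$, the variety $A$ is of real $\GL_2$-type.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $x\mapsto x/\bar x$ embeds $M^\times/F^\times$ in $M^\times$. So $G^+$ is cyclic and $\zeta_r\in M$, which gives (a).

Let $j\in B^\times$ be any element anticommuting with $\mu$. Then $\bar j=-j$, so $j^2\in F^\times$ and $B=\bigl(\frac{\mu^2,\,j^2}{F}\bigr)$. Since $B$ splits at every real place, $j^2$ is totally positive. Hence $F(j)$ is a totally real field of degree $g$. It is its own centralizer in $B$, and it is fixed by the Rosati involution because $\mu^{-1}\bar j\mu=j$. This proves (b) and (d).

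In (c), the product $jj'$ commutes with $\mu$, so it lies in $M$. Its conjugate is $j'j$. Thus $jj'/j'j$ is the image of $[jj']$ under the embedding above, and it has order $q$.
\end{proof}

\subsection{Real places}

\begin{prop}\label{prop:real}
Every complex conjugation in $\Gal_k$ maps to a reflection. Consequently, if $k$ has a real place, then $G$ is dihedral of order $2r$ and $K$ is a totally imaginary quadratic extension of $k$.
\end{prop}

\begin{proof}
Fix an embedding $\kbar\subset\C$ with $k\subset\R$, and let $[u]\in G$ be the image of complex conjugation. The space $H=H_1(A(\C),\Q)$ has dimension $1$ over $B$, so we identify it with $B$. Complex conjugation on $A(\C)$ induces an involution $\iota$ of $H$ satisfying $\iota(bx)=ubu^{-1}\iota(x)$. Hence $\iota(x)=uxy$ for some $y\in B^\times$.

The complex structure on $H\otimes\R$ commutes with $B$. It is therefore right multiplication by some $J\in B\otimes\R$ with $J^2=-1$. As $\iota$ is antilinear, $yJ=-Jy$. In particular $y\notin F$. In each factor $\Mat_2(\R)$ of $B\otimes\R$, an invertible element anticommuting with $J$ has trace zero and positive square. So $y^2$ is a totally positive element of $F$. From $\iota^2=1$ we get $u^2y^2=1$, so $u^2$ is also a totally positive element of $F$.

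Suppose that $u\in M$. Since $u^2\in F$, either $u\in F\mu$ or $u\in F$. In the first case $u^2$ is totally negative, a contradiction. In the second case $(uy)^2=1$. As $B$ is a division algebra, this gives $uy=\pm1$ and $y\in F$, again a contradiction. So $[u]$ is a reflection. The last sentence now follows from Lemma \ref{lem:dihedral}(a) and (b).
\end{proof}

If $k$ has a real place, it follows that $\End^0(A)=B^G$ is a totally real field of degree $g$ when $r=1$, and equals $F$ when $r\geq2$. So $A$ is of $\GL_2$-type exactly when $r=1$.

\section{Abelian varieties of real \texorpdfstring{$\GL_2$}{GL2}-type over local fields}\label{sec:local}

\subsection{Finite monodromy groups}

We begin with a standard fact.

\begin{lemma}\label{lem:potgood}
A PQM variety has potentially good reduction at every finite place.
\end{lemma}

\begin{proof}
After a finite extension, the reduction is semistable and all endomorphisms are defined. The rational character group of the toric part of the reduction is then a vector space over $B$. Its dimension over $\Q$ is at most $g$, whereas $\dim_\Q B=2g$. So it is zero.
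\end{proof}

Let $v$ be a place of $k$ of residue characteristic $p$ at which $A$ has potentially good reduction. We recall the following from \cite[\S2, Theorem 2 and its proof]{ST}. The inertia group at $v$ acts on $V_\ell$, for $\ell\neq p$, through a finite quotient $\Phi_v$ which acts faithfully and does not depend on $\ell$. This group is trivial if and only if $A$ has good reduction at $v$. It is the Galois group of the smallest extension $\calK$ of $k_v^{\mathrm{nr}}$ over which $A$ has good reduction. It acts by automorphisms on the reduction $\bar A$ of $A_\calK$. The reduction map $A(\calK)\to\bar A(\overline{\F}_p)$ and the isomorphism $V_\ell\simeq V_\ell(\bar A)$ are $\Phi_v$-equivariant.

For a PQM variety, the action of $\Gal_k$ on $V_\ell$ determines its action on $B$. Hence $\Phi_v$ surjects onto an inertia group of $L/k$ at $v$.

\begin{lemma}\label{lem:Phi}
Let $A/k$ be of real $\GL_2$-type, with potentially good reduction at $v\mid p$, and let $\ell\neq p$.
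\begin{enumerate}
\item[(a)] If $\gamma\in\Phi_v$ has order $m$, then all its eigenvalues on $V_\ell$ are primitive $m$th roots of unity. The operator $\gamma+\gamma^{-1}$ lies in $E$ and generates a subfield isomorphic to $\Q(\zeta_m)^+$. In particular $m\leq c(g)$.
\item[(b)] We have $\#\Phi_v\leq12\,c(g)$. If $p\nmid\#\Phi_v$, then $\Phi_v$ is cyclic and $\#\Phi_v\leq c(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The character $\chi$ is unramified at $v$, so $t=\gamma+\gamma^{-1}\in E_\ell$ is the trace of $\gamma$ by \eqref{eq:trace}. For $x\in E$, the number $\Tr_{E_\ell/\Q_\ell}(xt)$ is the trace of $x\gamma\in\End^0(\bar A)$ on $V_\ell(\bar A)$, so it is rational. Hence $t\in E$.

Each $\rho_\tau(\gamma)$ has finite order and determinant $1$, so its eigenvalues are roots of unity $\xi_\tau^{\pm1}$. The numbers $\xi_\tau+\xi_\tau^{-1}=\tau(t)$ are conjugate over $\Q$. So all the $\xi_\tau$ have the same order, which must be $m$. Since $[E:\Q]=g$, we get $\varphi(m)\leq 2g$. This proves (a).

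By (a), any $\rho_\tau$ embeds $\Phi_v$ in $\SL_2(\Qbar_\ell)$. A finite subgroup of this group has a cyclic subgroup of index at most $2$, or else has order $24$, $48$ or $120$ and contains an element of order $6$, $8$ or $10$ respectively. In all cases there is a cyclic subgroup of index at most $12$. If $p\nmid\#\Phi_v$, then $\Phi_v$ is a quotient of tame inertia, so it is cyclic.
\end{proof}

\subsection{Torsion at a place of bad reduction}

\begin{prop}\label{prop:local}
Let $A/k$ be of real $\GL_2$-type, with potentially good reduction at $v\mid p$. Let $q$ be a prime dividing $\#\Phi_v$. Then $q\cdot A(k)_{\tors}$ is a $p$-group, and its exponent $p^n$ satisfies $\varphi(p^n)\leq e_v\,\#\Phi_v$.
\end{prop}

\begin{proof}
Choose $\gamma\in\Phi_v$ of order $q$. By Lemma \ref{lem:Phi}(a), we have $1+\gamma+\dots+\gamma^{q-1}=0$ in $\End(\bar A)$. The reduction of a point $P\in A(k)$ is fixed by $\gamma$, so it is killed by $q$. Thus $qP$ lies in the formal group of $A$ over the completion of $\calK$. The torsion of this formal group is $p$-primary.

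Let $\nu$ be the normalized valuation of $\calK$, so that $e=\nu(p)=e_v\,\#\Phi_v$. For a point $x=(x_1,\dots,x_g)$ of the formal group, put $\nu(x)=\min_i\nu(x_i)\geq1$. Multiplication by $p$ factors through Frobenius modulo $p$, so
\[
[p](X)=p\,f(X)+h(X_1^p,\dots,X_g^p),
\]
where $f$ and $h$ have integral coefficients, $f(X)\equiv X$ modulo terms of degree at least $2$, and $h(0)=0$.

If $x\neq0$ and $\nu(x)>e/(p-1)$, then $\nu([p]x)=\nu(x)+e$. By iteration such a point is not torsion. So a nonzero torsion point has $\nu(x)\leq e/(p-1)$, and for it the formula gives $\nu([p]x)\geq p\,\nu(x)$. If $x$ has order $p^n$ with $n\geq1$, we conclude that
\[
p^{n-1}\leq\nu([p^{n-1}]x)\leq e/(p-1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:degree}(a) and (b): ramification in the endomorphism field}\label{sec:ramified}

In this section and the next, $A$ is a PQM variety with rational center over a number field $k$ with a real place, unless stated otherwise. We use the notation of \S\ref{subsec:endo}.

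\subsection{Places ramified in \texorpdfstring{$K$}{K}}

\begin{prop}\label{prop:ramified}
Let $v\mid p$ be a finite place of $k$ that ramifies in $K$, and let $I\subset G$ be an inertia group at $v$. Then $2\cdot A(k)_{\tors}$ is a $p$-group, and the exponent of $A(k)_{\tors}$ is at most $24\,c(g)\,e_v\,\#I$.
\end{prop}

\begin{proof}
Since $v$ ramifies in $K$, the group $I$ contains a reflection $s$. Take a place of $L$ above $v$ with inertia group $I$, and let $v'$ be its restriction to $k_s$. Then $v'$ ramifies in the quadratic extension $L/k_s$, and $e_{v'}=e_v\,\#I/2$.

The variety $A_{k_s}$ is of real $\GL_2$-type by Lemma \ref{lem:dihedral}(b). Its group $\Phi_{v'}$ surjects onto $\langle s\rangle$, so it has even order. Apply Proposition \ref{prop:local} with $q=2$, together with Lemma \ref{lem:Phi}(b). We find that $2\cdot A(k)_{\tors}$ is a $p$-group whose exponent $p^n$ satisfies $\varphi(p^n)\leq12\,c(g)\,e_{v'}$. The exponent of $A(k)_{\tors}$ is then at most $2p^n\leq4\varphi(p^n)$.
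\end{proof}

\begin{lemma}\label{lem:parity}
If $k$ has a unit of norm $-1$, then some finite place $v$ of $k$ ramifies in $K$. If $[k:\Q]$ is odd, we may choose $v$ with residue characteristic $p\not\equiv1\pmod4$.
\end{lemma}

\begin{proof}
Let $\eta=\prod_v\eta_v$ be the quadratic id\`ele class character of $K/k$, and let $\varepsilon$ be a unit of norm $-1$. By Proposition \ref{prop:real}, $\eta_v$ is the sign character at every real place. So $\prod_{v\mid\infty}\eta_v(\varepsilon)=-1$. By reciprocity, $\eta_v(\varepsilon)=-1$ for some finite $v$. This place is ramified because $\varepsilon$ is a unit.

In odd degree take $\varepsilon=-1$. If $p$ is odd, the restriction of $\eta_v$ to the units is the quadratic residue symbol. So $-1$ is not a square in the residue field, and $p\equiv3\pmod4$.
\end{proof}

\subsection{The bound on the exponent}

\begin{proof}[Proof of Theorem \ref{thm:degree}(a) and (b)]
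A field with an element of negative norm has a real place. Apply Proposition \ref{prop:ramified} to the place given by Lemma \ref{lem:parity}. We have $e_v\leq d$, and $\#I\leq2r\leq2c(g)$ by Lemma \ref{lem:dihedral}(a).
\end{proof}

\begin{corollary}\label{cor:nocenter}
Let $k$ be a number field of degree $d$ with a unit of norm $-1$. Let $A/k$ be any PQM variety of dimension $g\equiv2\pmod4$, not necessarily with rational center. Then the conclusion of Theorem \ref{thm:degree}(a) holds, and the exponent of $A(k)_{\tors}$ is at most $24\,d\,g\,c(g)^2$.
\end{corollary}

\begin{proof}
The action of $\Gal_k$ on $F$ cuts out an extension $k'/k$ whose degree divides $\#\Aut(F)$. This degree therefore divides the odd number $g/2$. A unit of norm $-1$ in $k$ still has norm $-1$ in $k'$, so parts (a) and (b) of Theorem \ref{thm:degree} apply to $A_{k'}$.
\end{proof}

\section{Reduction to \texorpdfstring{$\GL_2$}{GL2}-type}\label{sec:reduction}

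\subsection{An identity on the Tate module}

\begin{prop}\label{prop:identity}
Let $q$ be a prime dividing $r$, and let $w$ be the number of roots of unity in $L$. Then $A(k)_{\tors}$ is killed by $q\,w^{2(q-1)}$.
\end{prop}

\begin{proof}
Fix a prime $\ell$. Choose reflections $s=[j]$ and $s'=[j']$ whose product has order $q$. Let $\sigma,\sigma'\in\Gal_k$ be any lifts of $s$ and $s'$.

Applying \eqref{eq:trace} over $k_s$ shows that $t_\sigma=\sigma+\chi(\sigma)\sigma^{-1}$ lies in $F_\ell\oplus F_\ell\,j$. Since $\sigma\mu\sigma^{-1}=-\mu$, the operator $t_\sigma$ anticommutes with $\mu$. Hence $t_\sigma\in F_\ell\,j$. In the same way $t_{\sigma'}\in F_\ell\,j'$. Put
\[
X=t_\sigma t_{\sigma'},\qquad Y=t_{\sigma'}t_\sigma.
\]
These operators lie in the commutative algebra $M_\ell$. By Lemma \ref{lem:dihedral}(c), $X=\zeta Y$ for a primitive $q$th root of unity $\zeta\in M$. Therefore
\begin{equation}\label{eq:identity}
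X^{q-1}+X^{q-2}Y+\dots+Y^{q-1}=0.
\end{equation}

Both $X$ and $Y$ are images of elements of $\Z_\ell[\Gal_k]$. So they preserve $T_\ell$, and \eqref{eq:identity} holds on $A[\ell^\infty]=V_\ell/T_\ell$. On a point $P\in A(k)[\ell^\infty]$, each of them acts as $(1+\chi(\sigma))(1+\chi(\sigma'))$. Thus
\[
q\,(1+\chi(\sigma))^{q-1}(1+\chi(\sigma'))^{q-1}P=0.
\]

Let $\ell^a$ be the exact power of $\ell$ dividing $w$. Suppose that every lift $\sigma$ of $s$ satisfied $\chi(\sigma)\equiv-1\pmod{\ell^{a+1}}$. Then $\chi$ would be trivial modulo $\ell^{a+1}$ on $\Gal_L$, contrary to the choice of $a$. So we may choose $\sigma$ such that $1+\chi(\sigma)$ divides $w$ in $\Z_\ell$, and likewise $\sigma'$. Then $q\,w^{2(q-1)}P=0$.
\end{proof}

\subsection{Torsion primes}

\begin{corollary}\label{cor:nonGL2}
Suppose that $r\geq2$ and that $A(k)$ has a point of prime order $\ell$. Then either $F$ contains $\Q(\zeta_\ell)^+$, or $[k(\zeta_\ell):k]\leq2$.
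\end{corollary}

\begin{proof}
By Proposition \ref{prop:identity}, $\ell$ divides $r$ or $w$. If $\ell\mid r$, apply Lemma \ref{lem:dihedral}(a). If $\ell\mid w$, then $\Gal(k(\zeta_\ell)/k)$ is a cyclic quotient of the dihedral group $G$, so it has order at most $2$.
\end{proof}

\section{Proof of Theorems \ref{thm:K2} and \ref{thm:GL2}: varieties of \texorpdfstring{$\GL_2$}{GL2}-type}\label{sec:GL2}

We now study the two extensions of Lemma \ref{lem:ribet}. Suppose that $A$ has good reduction over a finite extension $\calK$ of a completion of $k$ above $\ell$. Taking schematic closures and quotients in the group scheme $A^a[\ell^b]$ shows that $W$ and $W'$ are the generic fibers of finite flat commutative group schemes over $\calO_\calK$ killed by $\ell$ \cite[\S2.1]{Raynaud}.

\subsection{The Kummer class}

We need the following case of \cite[Th\'eor\`eme A]{Fontaine}. It is stated here in the usual upper numbering of ramification groups, which differs from Fontaine's by $1$.

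\begin{theorem}[Fontaine]\label{thm:fontaine}
Let $\calK/\Q_\ell$ be a finite extension with ramification index $e$. Let $\calG$ be a finite flat commutative group scheme over $\calO_\calK$ killed by $\ell$. Then the ramification group $\Gal_\calK^u$ acts trivially on $\calG(\overline{\calK})$ for all $u>\ell e/(\ell-1)-1$.
\end{theorem}

\begin{prop}\label{prop:kummer}
Let $k$ be $\Q$ or an imaginary quadratic field, and let $\ell$ be a prime not dividing $h_k\cdot\#\calO_k^\times$. Let $A/k$ be of real $\GL_2$-type with potentially good reduction everywhere. If $A(k)$ has a point of order $\ell$, then $\ell$ divides $\#\Phi_v$ for some finite place $v$.
\end{prop}

\begin{proof}
The extension $W$ has a nonzero class in $H^1(k,\F(1))=(k^\times/k^{\times\ell})\otimes_{\F_\ell}\F$. Applying a suitable $\F_\ell$-linear map $\F\to\F_\ell$, we obtain an element $x\in k^\times$ which is not an $\ell$th power. The class splits over the field $k(W)$ cut out by $W$, so $x$ is an $\ell$th power in $k(W)$.

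If all valuations of $x$ were divisible by $\ell$, then $x$ would be a unit times an $\ell$th power, because $\ell\nmid h_k$. It would then be an $\ell$th power, because $\ell\nmid\#\calO_k^\times$. So there is a finite place $v$ with $\ell\nmid v(x)$.

Suppose that $v\nmid\ell$. The ramification index of $v$ in $k(W)$ is divisible by $\ell$, and inertia acts on $W$ through $\Phi_v$. Hence $\ell\mid\#\Phi_v$.

Now suppose that $v\mid\ell$, and assume that $\ell\nmid\#\Phi_v$. Then $A$ has good reduction over a finite extension $\calK/k_v$ which contains $\zeta_\ell$ and has ramification index prime to $\ell$ over $k_v$. The valuation of $x$ in $\calK$ is still prime to $\ell$. So $\calK(x^{1/\ell})=\calK(\varpi)$, where $\varpi^\ell$ is a uniformizer of $\calK$. This is a totally ramified cyclic extension of degree $\ell$, with uniformizer $\varpi$.

Let $e$ be the absolute ramification index of $\calK$. In the normalized valuation of $\calK(\varpi)$, the element $\zeta_\ell\varpi-\varpi$ has valuation $1+\ell e/(\ell-1)$. So the unique ramification break of $\calK(\varpi)/\calK$ is $u=\ell e/(\ell-1)$, in both the lower and the upper numbering. Since $\calK(\varpi)\subset\calK(W)$, the group $\Gal_\calK^u$ acts nontrivially on $W$. This contradicts Theorem \ref{thm:fontaine}.
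\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GL2}]
In both cases $A$ is of real $\GL_2$-type; in the second case this is Lemma \ref{lem:dihedral}(d). By Proposition \ref{prop:kummer}, some $\Phi_v$ contains an element $\gamma$ of order $\ell$. By Lemma \ref{lem:Phi}(a), $\gamma+\gamma^{-1}$ is an element of $\End^0(A)$ that generates $\Q(\zeta_\ell)^+$. It is central, because $\gamma$ commutes with every endomorphism defined over $k$.
\end{proof}

\begin{remark}\label{rem:sharp}
Every prime $\ell\geq5$ occurs in Theorem \ref{thm:GL2} with $k=\Q$. Let $N\equiv-1\pmod\ell$ be prime. Lang and Wake \cite{LW} construct a newform in $S_2(\Gamma_0(N^2))$ whose residual representation at a prime above $\ell$ has semisimplification $1\oplus\chi$. This form cannot be a ramified quadratic twist of a Steinberg representation at $N$. So its abelian variety has potentially good reduction everywhere, and by Ribet's lemma an isogenous variety has a rational point of order $\ell$. For $\ell=7$ and $N=13$, the newform orbits of level $169$ have dimensions $2$, $3$ and $3$. By Theorem \ref{thm:GL2} the variety has dimension $3$, so the bound $\ell\leq2\dim A+1$ is attained.
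\end{remark}

\subsection{The tame kernel}

\begin{prop}\label{prop:K2}
Let $A$ be of real $\GL_2$-type over a number field $k$, with good reduction everywhere. If $A(k)$ has a point of prime order $\ell>e_\ell(k)+1$, then $\ell$ divides $\#K_2(\calO_k)$.
\end{prop}

\begin{proof}
Let $S$ be the set of places above $\ell$ and $\infty$. Let $G_S$ be the Galois group of the maximal extension of $k$ unramified outside $S$. The extension $W'$ is unramified outside $S$, so it defines a nonzero class in $H^1(G_S,\F(-1))$. We claim that this class vanishes at every $v\in S$. This is clear at infinity, as $\ell$ is odd.

Let $v\mid\ell$, and let $\calG$ be a finite flat model of $W'$ over $\calO_{k_v}$. Since $e_v<\ell-1$, a finite flat commutative group scheme killed by $\ell$ over $\calO_{k_v}$ is determined by its generic fiber \cite[Th\'eor\`eme 3.3.3]{Raynaud}. So the closure of $\F\subset W'$ in $\calG$ is constant, and the quotient is a power of $\mu_\ell$. The identity component of $\calG$ maps isomorphically onto this quotient. Hence, as a $\Gal_{k_v}$-module, $W'$ is the direct sum of $\F$ and a subgroup on which the action is through $\chi$. The character $\chi$ is nontrivial modulo $\ell$ on $\Gal_{k_v}$, so this subgroup is the whole $\chi$-eigenspace and is an $\F$-subspace. This proves the claim.

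It follows that the kernel of
\[
H^1(G_S,\F_\ell(-1))\to\prod_{v\in S}H^1(k_v,\F_\ell(-1))
\]
is nonzero. By Poitou--Tate duality \cite[(8.6.7)]{NSW}, this kernel is dual to a subgroup of $H^2(G_S,\F_\ell(2))$. By Tate \cite{Tate} and Soul\'e \cite{Soule},
\[
H^2(G_S,\F_\ell(2))\simeq K_2(\calO_k[1/\ell])/\ell.
\]
Finally, $K_2(\calO_k)$ is the kernel of the tame symbol map from $K_2(\calO_k[1/\ell])$ to the product of the multiplicative groups of the residue fields above $\ell$. That product has order prime to $\ell$. Hence $\ell\mid\#K_2(\calO_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K2}]
We first show that $A$ is of real $\GL_2$-type. By Lemma \ref{lem:dihedral}, this holds unless $k$ has a real place and $r\geq2$. In that case Corollary \ref{cor:nonGL2} gives $\ell-1\leq g$ or $\ell-1\leq2e_\ell(k)$. Both contradict the hypothesis on $\ell$.

Suppose next that $\Phi_v\neq1$ for some $v$, and let $q$ be a prime dividing $\#\Phi_v$. By Lemma \ref{lem:Phi}(a), all prime divisors of $\#\Phi_v$ are at most $c(g)<\ell$. So $q\cdot A(k)_{\tors}$ contains a point of order $\ell$. Proposition \ref{prop:local} shows that $v\mid\ell$ and $\ell-1\leq e_v\,\#\Phi_v$. Since $\ell\nmid\#\Phi_v$, Lemma \ref{lem:Phi}(b) gives $\ell-1\leq e_v\,c(g)$, a contradiction. Thus $A$ has good reduction everywhere, and Proposition \ref{prop:K2} applies.
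\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}(c)]
By Lemma \ref{lem:parity}, the extension $L/k$ ramifies at some finite place $v$. So $\Phi_v\neq1$, and $A$ has bad reduction at $v$. The bound follows from Theorem \ref{thm:K2}.
\end{proof}

\section{Proof of Theorems \ref{thm:primes} and \ref{thm:exponent}: PQM varieties over \texorpdfstring{$\Q$}{Q}}\label{sec:Q}

Let $A/\Q$ be a PQM variety with rational center. By Proposition \ref{prop:real}, $K$ is an imaginary quadratic field.

\subsection{Points of prime order}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
There is nothing to prove for $\ell=2$, so let $\ell$ be odd. By Proposition \ref{prop:ramified}, every prime that ramifies in $K$ equals $\ell$. Hence $K=\Q(\sqrt{-\ell})$ and $\ell\equiv3\pmod4$. In particular $A$ determines $\ell$. This proves (a) and (c).

Part (b) is trivial for $\ell=3$, so assume that $\ell\geq7$. If $r\geq2$, then (b) follows from Corollary \ref{cor:nonGL2}. If $r=1$, then $A$ is of real $\GL_2$-type. Proposition \ref{prop:kummer} then gives a prime $p$ and an element $\gamma\in\Phi_p$ of order $\ell$. As $\#G=2$, this element acts trivially on $B$. So $\gamma+\gamma^{-1}\in E$ commutes with $B$ and lies in $F$. By Lemma \ref{lem:Phi}(a), it generates $\Q(\zeta_\ell)^+$.

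Finally, (b) shows that $(\ell-1)/2$ divides $[F:\Q]=g/2$.
\end{proof}

\subsection{The exponent}

\begin{proof}[Proof of Theorem \ref{thm:exponent}(a)]
Let $N$ be the exponent of $A(\Q)_{\tors}$, and let $p$ be a prime that ramifies in $K$. Note that $48\,c(g)\geq576$. The group $(\Z/w\Z)^\times$ is an abelian quotient of the dihedral group $G$. So it is killed by $2$ and has order at most $4$, and $w$ divides $8$ or $12$.

If $r$ is even, then Proposition \ref{prop:identity} with $q=2$ gives $N\leq2w^2\leq288$.

Suppose that $r$ is odd and $p\mid r$. By Proposition \ref{prop:ramified}, $N$ divides twice a power of $p$. Now apply Proposition \ref{prop:identity} with $q=p$. For $p=3$ it gives $N\leq2\cdot3^5=486$. For $p\geq5$ it gives $N\leq2p\leq2(g+1)$, using $\varphi(r)\leq g$.

Suppose finally that $r$ is odd and $p\nmid r$. Let $I\subset G$ be an inertia group at $p$, and let $s\in I$ be a reflection. We claim that $I=\langle s\rangle$. If $p$ is odd, then $I$ is tame and hence cyclic. A generator must be a reflection, so it has order $2$. If $p=2$, then $\langle s\rangle$ is the wild inertia group, so it is normal and therefore central in $I$. But $s$ inverts the group $I\cap G^+$, which has odd order, so $I\cap G^+=1$. This proves the claim, and Proposition \ref{prop:ramified} gives $N\leq48\,c(g)$.
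\end{proof}

\subsection{The torsion subgroup in the \texorpdfstring{$\GL_2$}{GL2}-type case}

\begin{proof}[Proof of Theorem \ref{thm:exponent}(b)]
Here $A$ is of real $\GL_2$-type. By Proposition \ref{prop:local}, any prime dividing $\#\Phi_p$ kills the prime-to-$p$ part of $A(\Q)_{\tors}$. So the second assertion follows from the first. For the first, Theorem \ref{thm:primes}(c) shows that it suffices to exclude a rational point of order $2\ell$, where $\ell$ is an odd prime.

Suppose that there is such a point. Then $\Phi_p=1$ for $p\neq2,\ell$, the group $\Phi_\ell$ is a $2$-group, and $\Phi_2$ is an $\ell$-group. In particular $A$ is tamely ramified everywhere. By Proposition \ref{prop:kummer}, $\Phi_2\neq1$. Let $\gamma$ be a generator of $\Phi_2$, and let $\xi^{\pm1}$ be its eigenvalues in some $\ell$-adic representation $\rho_\tau$. A Frobenius element at $2$ conjugates $\gamma$ to $\gamma^2$. So $\xi^2=\xi^{\pm1}$, which forces $\ell=3$.

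By Ribet \cite{RibetGL2} and Khare--Wintenberger \cite{KW}, $A$ is isogenous to the abelian variety attached to a newform of weight $2$. The character of this form is trivial, because $\det\rho_\tau=\chi$. Its level equals the conductor of the associated two-dimensional representations \cite{Carayol}. These are tame at $2$ and $3$ and unramified elsewhere, so the level divides $36$. But $X_0(36)$ has genus $1$, whereas $g\geq2$.
\end{proof}

\end{document}
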